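\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lolli}{\multimap}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\lett}[2]{\mathsf{let}\ #1 = #2\ \mathsf{in}\ }
\newcommand{\In}{\mathrm{In}}

\title{Full coherence from the triple-dual diagram\\[4pt]
\large Diagrams with at most one tensor-valued hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
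In a symmetric monoidal closed category, two canonical maps with the same
Kelly--Mac~Lane graph may differ. The standard example is the triple-dual
diagram, and Soloviev conjectured that a category in which this diagram
commutes has no other examples. We prove the conjecture for all diagrams with
at most one negative occurrence of a shape $A \lolli (B \otimes C)$. These
include all diagrams written without the tensor product, and all diagrams
written with tensor products and duals.

The proof presents the canonical maps with a given graph as the ways of nesting
a fixed collection of fragments of a linear $\lambda$-term. Any two nestings are
joined by a sequence of interchanges, each of which is an instance of the
triple-dual diagram. There is no restriction on the depth of the shapes or on
the occurrences of the unit. Diagrams with two or more tensor-valued hypotheses
are not covered.
\end{abstract}

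\section{Introduction}

A coherence theorem identifies the diagrams of structural maps that may be
trusted without calculation. For symmetric monoidal closed categories, the
basic result is due to Kelly and Mac~Lane~\cite{km}. Each canonical map has a
\emph{graph}, which pairs the occurrences of variables in its domain and
codomain. Two canonical maps with the same graph are equal, provided that these
shapes contain no internal hom from a nonconstant shape to a constant one. The
proviso cannot be removed. Write $A^*$ for $A \lolli I$ and
$\eta_A : A \to A^{**}$ for the transpose of evaluation. The composite
\begin{equation}
\label{eq:td}
A^{***} \xrightarrow{\ (\eta_A)^*\ } A^* \xrightarrow{\ \eta_{A^*}\ } A^{***}
\end{equation}
has the same graph as the identity, but differs from it when $A$ is an
infinite-dimensional vector space. The comparison of \eqref{eq:td} with the
identity is the \emph{triple-dual diagram}.

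A category is \emph{fully coherent} when graphs determine canonical maps with
no proviso. Conditions for full coherence were studied by
Soloviev~\cite{sol90}, whose \emph{triple-dual conjecture} asserts that
commutativity of the triple-dual diagram, at every object, is enough; see also
M\'ehats and Soloviev~\cite{ms}. The appeal of such a statement is practical: a
single check on objects would replace an infinite family of checks on diagrams.

Much is known about equality in the free category. It has been analysed through
the sequent calculus~\cite{vor,sol97,ms} and, together with its
$*$-autonomous counterpart, through proof nets whose units may be
rewired~\cite{bcst,hughes}. In the $*$-autonomous setting the resulting problem
is PSPACE-complete~\cite{hh}. The conjecture asks something different, namely
which of the distinctions made by the free category survive once \eqref{eq:td}
is set equal to the identity. It is known that \eqref{eq:td} is always the
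identity exactly when the double dualisation monad is commutative~\cite{mt}.
This gives a good understanding of tensor products and duals, but does not by
itself deal with internal homs into other objects.

In this paper, we prove the conjecture for a class of diagrams in which
internal homs and units are unrestricted. Define the \emph{rank} of a diagram to
be the number of negative occurrences of shapes $A \lolli (B \otimes C)$ in it.
We show that the triple-dual diagram implies every diagram of rank at most one
(Theorem~\ref{thm:main}). To our knowledge, this has not previously been
established even for diagrams without tensor products. It is a partial result:
we do not decide the conjecture at rank two or more, and Remark~\ref{rem:two}
shows where the argument stops.

\subsection*{Philosophy}

A canonical map is denoted by a normal linear $\lambda$-term. If a hypothesis
returns a value of variable type, the graph says where that value goes, and
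hence where the hypothesis is applied. If it returns the unit or a tensor, it is
applied in a $\mathsf{let}$, and the graph does not say where the $\mathsf{let}$
stands. We work throughout from the following point of view.

\begin{center}\em
A graph determines a term up to the nesting of its $\mathsf{let}$s.
\end{center}

\noindent Nestings are constrained only by the scopes of variables, so the
problem becomes one of combinatorics. At rank zero, nestings resemble the
elimination trees of a graph, and our argument adapts the familiar fact that
these are connected by rotations, which are the edges of a graph
associahedron~\cite{cd}. At rank one there is a further difficulty. A
$\mathsf{let}$ that splits a tensor binds variables in the term around it, and
may be needed by two rival choices of outermost hypothesis.

\subsection*{Contributions}

Our contributions are as follows.
\begin{enumerate}
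\item A presentation of the canonical maps with a given graph as realisations
  of one system of term fragments.
\item A theorem that, given the triple-dual diagram, all realisations of a
  system are equal, provided at most one fragment splits a tensor.
\item The triple-dual conjecture for diagrams of rank at most one, and hence a
  decision procedure for these diagrams modulo the triple-dual equation.
\end{enumerate}

\subsection*{Organisation of the paper}

Section~\ref{sec:shapes} defines diagrams and their rank.
Section~\ref{sec:terms} recalls the term calculus and expresses the triple-dual
diagram as an interchange law. Section~\ref{sec:systems} introduces systems and
their realisations (Proposition~\ref{prop:system}). Section~\ref{sec:leading}
compares realisations that share an outermost fragment.
Section~\ref{sec:frames} compares those that do not, and is the heart of the
proof (Proposition~\ref{prop:connected}). Section~\ref{sec:coherence} assembles
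the coherence theorem (Theorem~\ref{thm:main}) and its corollaries.

\section{Shapes}
\label{sec:shapes}

\emph{Shapes} are generated from variables $X, Y, \ldots$ and the constant $I$
by $\otimes$ and $\lolli$. \emph{Canonical maps} between shapes are generated by
identities, the associativity, unit and symmetry isomorphisms, evaluation and
coevaluation, under composition, $\otimes$ and $\lolli$.

In an arrow $S \to T$, the shape $T$ is \emph{positive} and $S$ is
\emph{negative}. Both factors of a tensor, and the codomain of an internal hom,
inherit its sign; the domain of an internal hom takes the opposite sign. The
graph of a canonical map pairs each positive occurrence of a variable with a
negative occurrence of the same variable~\cite{km}.

\begin{definition}
A \emph{diagram} is a pair of canonical maps $S \to T$ with the same graph. It
\emph{commutes} in a symmetric monoidal closed category $\V$ if the two maps are
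equal under every assignment of objects of $\V$ to the variables. Its
\emph{rank} is the number of negative occurrences in $S \to T$ of shapes of the
form $A \lolli (B \otimes C)$.
\end{definition}

\begin{example}
The triple-dual diagram has rank zero. A diagram whose domain is
$(X \lolli Y \otimes Z) \otimes X$ and whose codomain is $Y \otimes Z$ has rank
one. Only the first of its three tensor products contributes.
\end{example}

The other negative tensor products can be curried away, which gives shapes a
convenient form.

\begin{definition}
\emph{Positive types} $P$, \emph{hypothesis types} $H$ and \emph{results} $Q$
are given by
\begin{align*}
P &::= X \mid I \mid P \otimes P \mid H \lolli P \\
H &::= P_1 \lolli \cdots \lolli P_j \lolli Q && (j \geq 0) \\
Q &::= X \mid I \mid H_1 \otimes \cdots \otimes H_k && (k \geq 2)
\end{align*}
where $j \geq 1$ whenever $Q$ is a tensor. A \emph{hypothesis} of a positive type
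is an occurrence of an $H$ in its derivation from this grammar.
\end{definition}

\begin{proposition}
\label{prop:curry}
For all shapes $S$ and $T$, there is a canonical isomorphism between
$S \lolli T$ and a positive type. The number of its hypotheses whose result is a
tensor is the rank of $S \to T$.
\end{proposition}

\begin{proof}
A negative shape is a bracketed tensor of one or more shapes that are not
tensors. Each of these is a sequence of internal homs ending in a variable, in
$I$, or, after at least one hom, in a tensor. Rebracket the latter tensors, and
replace every positive $N_1 \otimes \cdots \otimes N_k \lolli S'$ by
$N_1 \lolli \cdots \lolli N_k \lolli S'$. The occurrences counted by the rank
are precisely the last homs of the hypotheses that end in a tensor.
\end{proof}

Transposition, and composition with a canonical isomorphism, preserve equality
of graphs and reflect equality of maps. It therefore suffices to consider
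canonical maps $I \to P$ with $P$ a positive type.

\section{Terms}
\label{sec:terms}

We use the linear $\lambda$-calculus as an internal language for symmetric
monoidal closed categories~\cite{mra}. Fix such a category $\V$, and an
assignment of objects to variables. Two terms in the same context are
\emph{equal} if they denote the same morphism of $\V$.

\begin{notation}
We write $\star$ for the term of type $I$, and $\lett{\vec z}{s} u$ for the
elimination of a tensor product of any number of factors. When $s$ has type $I$,
the list $\vec z$ is empty and we write $s; u$. We abbreviate $s; \star$ to $s$,
to which it is equal.
\end{notation}

Besides the $\beta$-laws, we need the commuting conversion
\begin{equation}
\label{eq:slide}
C[\lett{\vec z}{s} u] \;=\; \lett{\vec z}{s} C[u]
\end{equation}
which holds whenever the context $C$ binds no free variable of $s$ and does not
mention $\vec z$. We refer to it as \emph{sliding}.

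\subsection{Interchange}

In the internal language, the triple-dual diagram at $A$ is the equation
\begin{equation}
\label{eq:tdterm}
\Phi\, F \;=\; F\big(\lambda a.\, \Phi(\lambda k.\, k\, a)\big)
\qquad (\Phi : A^{***},\ F : A^{**}).
\end{equation}
We assume from now until Section~\ref{sec:coherence} that it holds at every
object of $\V$. It will be used only through the following consequence, which is
the commutativity of double dualisation (cf.~\cite{mt}).

\begin{lemma}[Interchange]
\label{lem:interchange}
For $F : A^{**}$, $G : B^{**}$ and $h : A \lolli B \lolli I$,
\[
F\big(\lambda a.\, G(\lambda b.\, h\, a\, b)\big)
\;=\;
G\big(\lambda b.\, F(\lambda a.\, h\, a\, b)\big).
\]
\end{lemma}

\begin{proof}
Take $\Phi = \lambda F'.\, G(\lambda b.\, F'(\lambda a.\, h\, a\, b))$ in
\eqref{eq:tdterm} and $\beta$-reduce both sides.
\end{proof}

\subsection{Normal terms}

\begin{definition}
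\emph{Normal terms} $t$ and \emph{neutral terms} $n$ are given by
\[
t ::= \lambda x.\, t \mid \langle t, t \rangle \mid \star \mid n
      \mid \lett{\vec z}{n} t
\qquad\qquad
n ::= x\, t_1 \cdots t_j
\]
Here $x$ is applied to all its arguments. A neutral term stands alone when its
type is a variable, and in a $\mathsf{let}$ when its type is $I$ or a tensor.
\end{definition}

We rely on the cut elimination theorem for closed
categories~\cite{lambek,km,sol97} in the following form: \emph{every canonical
map is the interpretation of a cut-free derivation in intuitionistic
multiplicative linear logic whose axioms are on variables, and these axioms pair
the occurrences of variables according to the graph}.

Such a derivation of a positive type yields a closed normal term. The right
rules give abstractions, pairs and $\star$. The left rule for $\lolli$
substitutes an application for a head variable. The left rules for $I$ and
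$\otimes$ give $\mathsf{let}$s, and the successive eliminations of one bracketed
tensor may be slid together. Each hypothesis $H$ is bound exactly once and used
exactly once in the resulting term, and we name its variable $x_H$.

\section{Systems}
\label{sec:systems}

We begin with an example of the freedom that a graph leaves.

\begin{example}
\label{eg:path}
In the context
\begin{gather*}
F : X^{**}, \qquad G : (Y \lolli Y' \lolli I)^*, \qquad K : Z^{**}, \\
h : X \lolli Y \lolli I, \qquad h' : Y' \lolli Z \lolli I
\end{gather*}
the following terms of type $I$ have the same graph.
\[
F\big(\lambda x.\, G(\lambda y y'.\, h\, x\, y;\, K(\lambda z.\, h'\, y'\, z))\big)
\qquad
K\big(\lambda z.\, G(\lambda y y'.\, h'\, y'\, z;\, F(\lambda x.\, h\, x\, y))\big)
\]
Both are assembled from the five fragments
\[
F(\lambda x.\, \star) \qquad h\, x\, y \qquad G(\lambda y y'.\, \star)
\qquad h'\, y'\, z \qquad K(\lambda z.\, \star)
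\]
each of which shares a variable with its neighbours. Starting from the first
term, we may interchange $G$ with $K$, then $F$ with $K$, and then $F$ with $G$,
to reach the second.
\end{example}

\subsection{Realisations}

Fragments are not linear terms, since the variables they bind may be used
elsewhere.

\begin{definition}
An \emph{expression} is a well-typed phrase of the grammar of normal terms in
which bound variables may be left unused. Its \emph{places} are its subphrases
of sort $t$. A \emph{prefix} is a phrase ``$\lett{\vec z}{n}$'', with $n$ a
neutral expression; its places are those of $n$. A prefix is \emph{splitting} if
$\vec z$ is nonempty.
\end{definition}

A prefix binds the variables $\vec z$, and also the variables bound inside $n$.
The scope of the former lies after the prefix, and the scope of the latter lies
within it.

\begin{definition}
A \emph{system} $(t, \Sys)$ consists of an expression $t$ and a finite set $\Sys$
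of prefixes, its \emph{members}. In $t$ and $\Sys$ taken together, each variable
is used at most once, is bound at most once, and is used if it is bound. Two
members are \emph{adjacent} if one uses a variable bound by the other. The
\emph{components} of a set of members are its connected components under
adjacency.
\end{definition}

\begin{definition}
A \emph{realisation} of $(t, \Sys)$ is a term obtained by writing a list of
members in front of each place of $t$ and each place of each member, such that
\begin{itemize}
\item every member occurs exactly once in the term;
\item every use of a variable bound in the system lies in the scope of its
  binder.
\end{itemize}
The \emph{host} of a member is the member, or the expression $t$, at one of whose
places it is written. Its \emph{contents} are its descendants under the host
relation. A system is \emph{coherent} if all its realisations are equal.
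\end{definition}

All realisations of a system have the same type and the same free variables.
If a member $p$ has host $t$ in a realisation $r$, then $r$ also realises
$(t', \Sys \setminus \{p\})$, where $t'$ is $t$ with $p$ written at its place. We
say that $t'$ is obtained by \emph{absorbing} $p$.

\begin{proposition}
\label{prop:system}
The two maps of a diagram of rank $\rho$ are denoted by realisations of a single
system with $\rho$ splitting members.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:curry} and cut elimination, the maps are denoted by
closed normal terms of one positive type. For a positive occurrence $P$ in this
type, let $|P|$ be the corresponding subterm with all its prefixes erased. We
claim that $|P|$ depends only on the graph. Indeed,
\[
|H \lolli P| = \lambda x_H.\, |P| \qquad
|P \otimes P'| = \langle |P|, |P'| \rangle \qquad
|I| = \star
\]
and for an occurrence of a variable $X$ we have
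$|X| = x_H\, |P_1| \cdots |P_j|$, where $H = P_1 \lolli \cdots \lolli P_j \lolli X$
is the hypothesis whose result is paired with that occurrence. The claim follows
by induction on the size of the subterm.

Take for $t$ the erasure of the whole term. Take for $\Sys$ one prefix
``$\lett{\vec z}{x_H\, |P_1| \cdots |P_j|}$'' for each hypothesis $H$ whose
result is $I$ or a tensor, where $\vec z$ names the factors of the result. Both
terms realise $(t, \Sys)$.
\end{proof}

\subsection{Restriction}

A set $K$ of members is \emph{closed} if every variable bound in $K$ is used in
$K$. In this case $(\star, K)$ is a system. Its realisations have the form
$\ell\, \star$, where $\ell$ is a list of prefixes with others nested inside them,
and we call $\ell$ a \emph{realising list} for $K$. If $u$ uses no variable bound
in $K$, then sliding gives
\begin{equation}
\label{eq:list}
\ell\, u \;=\; (\ell\, \star);\, u.
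\end{equation}

To \emph{delete} a member from a realisation, replace it by the concatenation of
the lists at its own places, taken from left to right.

\begin{lemma}
\label{lem:restrict}
Let $r$ realise $(t, \Sys)$ and let $K \subseteq \Sys$ be closed.
\begin{enumerate}
\item After deleting the members of $K$ from $r$, every remaining use of a bound
  variable is in scope.
\item There is a realising list $r|K$ for $K$. If $p \in K$ has host $t$ in $r$,
  then $p$ is an entry of $r|K$, and its contents there are those of its
  contents in $r$ that belong to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a member $d$ does not move any surviving use out of the scope of a
surviving binder. This is clear except for the variables $\vec z$ of a splitting
member with host $d$. Their uses lie in $d$, and so disappear, or in lists
written later at places of $d$, and these come later in the concatenation.
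Statement~(1) follows, because no surviving use refers to a binder in $K$.

For (2), delete the members outside $K$, and concatenate the lists at the places
of $t$ from left to right. The same reasoning applies to this concatenation.
\end{proof}

\subsection{Separable systems}

\begin{definition}
A set of members is \emph{confined} to a place of $t$ if every variable that it
uses and that is bound in $t$ is in scope at that place. A system $(t, \Sys)$ is
\emph{separable} if $t$ uses no variable bound in $\Sys$, and each component of
$\Sys$ is confined to some place of $t$.
\end{definition}

In a separable system each component is closed. We obtain a realisation by
choosing any realising list for each component, and writing it at a place to
which the component is confined.

\begin{lemma}
\label{lem:separable}
If $(t, \Sys)$ has a realisation in which no splitting member has host $t$, then
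it is separable.
\end{lemma}

\begin{proof}
Call a member with host $t$, together with its contents, a \emph{block}. The scope
of every binder in a member lies within the block containing that member. So $t$
uses no variable bound in $\Sys$, and adjacent members belong to the same block.
Each component thus lies within one block, and is confined to the place at which
that block is written.
\end{proof}

\section{Leading members}
\label{sec:leading}

We shall prove that systems with at most one splitting member are coherent, by
induction on the number of members. In this section and the next, $(t, \Sys)$
denotes such a system, and we make the following assumption.

\begin{quote}
(IH) Every system with fewer members than $\Sys$, at most one of them splitting,
is coherent.
\end{quote}

\begin{notation}
The splitting member, if there is one, is denoted $m$.
\end{notation}

\begin{definition}
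A member $p$ \emph{leads} a realisation if it has host $t$, and $p$ and its
contents use no variable bound by any other member of $\Sys$.
\end{definition}

If $m$ has host $t$, then $m$ leads. Otherwise every member with host $t$ leads.
So every realisation is led by some member, unless $\Sys$ is empty.

\begin{notation}
For a member $p$ with neutral expression $n$, let $\In(p)$ be the union of those
components of $\Sys \setminus \{p\}$ that use a variable bound inside $n$, or
that bind a variable used in $n$.
\end{notation}

\begin{lemma}
\label{lem:lead}
Let $p \in \Sys$.
\begin{enumerate}
\item Every realisation led by $p$ is equal to one in which $p$ has host $t$ and
  has contents exactly $\In(p)$.
\item Any two realisations led by $p$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be ``$\lett{\vec z}{n}$''. Suppose it leads $r$, where it is written at
the place $\pi$ and has contents $D$. The binders in $D$ have their scopes inside
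$n$. Since $p$ leads, it follows that $D$ is a union of components of
$\Sys \setminus \{p\}$ and contains $\In(p)$.

The set $D' = D \setminus \In(p)$ is closed and is confined to $\pi$. It uses no
variable bound by $p$: those bound inside $n$ are excluded by the definition of
$\In(p)$, and $\vec z$ is not in scope inside $n$. Delete $D'$ from $r$, and write
$r|D'$ immediately before $p$. By Lemma~\ref{lem:restrict} the result $r'$ is a
realisation. Both $r$ and $r'$ realise the system obtained by absorbing $p$ at
$\pi$, so they are equal by (IH). This proves~(1).

Consider the binders of $t$ whose variables are used in $\{p\} \cup \In(p)$. This
set depends only on the system, and its binders are nested, since $\pi$ lies in
the scope of each. Let $\pi_p$ be the scope of the innermost, or the whole of $t$
if there are none. In $r'$ we may slide $p$, with its contents, to the front of
the list at $\pi_p$. So every realisation led by $p$ is equal to a realisation of
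the system obtained by absorbing $p$ at $\pi_p$. That system is coherent by (IH),
which proves~(2).
\end{proof}

\section{Frames}
\label{sec:frames}

Throughout this section, $t$ is $\star$ and $\Sys$ is nonempty and connected.

\subsection{Roots and cores}

\begin{definition}
The \emph{root} of a realisation is $m$, if $m$ has host $\star$, and otherwise
the unique member with host $\star$.
\end{definition}

Uniqueness holds because, in the second case, members of different blocks are
not adjacent. A realisation with root $p$ realises the system
$(p\, \star, \Sys \setminus \{p\})$. By (IH), \emph{realisations with the same root
are equal}.

We say that a root $p$ is \emph{simple} if $(p\, \star, \Sys \setminus \{p\})$ is
separable. By Lemma~\ref{lem:separable}, the root $m$ is always simple, and a
root $p$ that is not simple must be the host of $m$.

\begin{definition}
Let $r$ be a realisation with root $p$. Its \emph{core} $C$ is $\{p\}$ if $p$ is
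simple, and $\{p, m\}$ otherwise. We write $t_C$ for the expression obtained from
$\star$ by absorbing the members of $C$, as they are placed in $r$.
\end{definition}

In either case $r$ realises $(t_C, \Sys \setminus C)$, and this system is
separable. When $C = \{p, m\}$, each place of $t_C$ determines a place of
$p\, \star$ at which the same variables of $p$ are in scope: for a place inside
$m$, take the place at which $m$ is written.

\begin{lemma}
\label{lem:complement}
If $C$ is the core of a realisation and $L$ is a component of
$\Sys \setminus C$, then $\Sys \setminus L$ is connected.
\end{lemma}

\begin{proof}
Every component of $\Sys \setminus C$ is adjacent to a member of $C$, so the claim
is clear when $C = \{p\}$. Let $C = \{p, m\}$ and suppose that $\Sys \setminus L$
is disconnected. Then it has two components, one containing $p$ and another, $M$,
containing $m$. We show that $p$ is simple, which is a contradiction.

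The expression $t_C$ uses no variable bound in $\Sys \setminus C$, and $p$ is not
adjacent to $m$. So $p$ uses no variable bound by another member. Each component
of $\Sys \setminus \{p\}$ is a component of $\Sys \setminus C$ or is contained in
$L \cup M$. The former are confined to places of $p\, \star$. So is $L \cup M$,
since $L$ is, and $M$ uses no variable bound by $p$.
\end{proof}

\subsection{Interchanging frames}

Let $r$ have core $C$, let $L$ be a component of $\Sys \setminus C$, and put
$E = \Sys \setminus L$. In $t_C$, write a realising list for each component other
than $L$ at a place to which it is confined. Mark as a hole a place to which $L$
is confined. We call the result the \emph{frame} of $r$ around $L$, and write
$E[\ell]$ for the term obtained by writing a list $\ell$ at the hole. It has the
following properties.
\begin{enumerate}
\item[(F1)] No member of $E$ uses a variable bound in $L$.
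\item[(F2)] Every variable bound in $E$ and used in $L$ is in scope at the hole.
\item[(F3)] $r = E[\ell]$ for every realising list $\ell$ for $L$.
\end{enumerate}
The first two hold by separability. The third holds by (IH), as both sides
realise $(t_C, \Sys \setminus C)$. Since $t_C$ is a list followed by $\star$, so is
$E[\ell]$, and this list may in turn be written at the hole of another frame.

\begin{lemma}
\label{lem:frames}
Let $r$ and $r'$ be realisations, with frames around $L$ and $L'$ respectively.
If $E = \Sys \setminus L$ and $E' = \Sys \setminus L'$ are disjoint, then $r = r'$.
\end{lemma}

\begin{proof}
Put $W = L \cap L'$, so that $L = E' \cup W$ and $L' = E \cup W$. By (F1), the set
$W$ is closed, and no member of $E$ is adjacent to a member of $E'$. Let
$\ell = r|W$. By (F2), $E'[\ell]$ realises $(\star, L)$ and $E[\ell]$ realises
$(\star, L')$. Hence, by (F3),
\[
r = E[E'[\ell]] \qquad\text{and}\qquad r' = E'[E[\ell]].
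\]
Let $\vec x$ list the variables bound in $E$ and used in $W$, and let $A$ be the
tensor product of their types. Define $\vec y$ and $B$ in the same way from $E'$.
The following are linear terms, of types $A^{**}$, $B^{**}$ and
$A \lolli B \lolli I$.
\begin{gather*}
F = \lambda k.\, E[\,k \langle \vec x \rangle;\,]
\qquad\qquad
G = \lambda k.\, E'[\,k \langle \vec y \rangle;\,] \\
h = \lambda a.\, \lambda b.\, \lett{\vec x}{a} \lett{\vec y}{b} \ell\, \star
\end{gather*}
By the $\beta$-laws and \eqref{eq:list},
\[
E[E'[\ell]] = F\big(\lambda a.\, G(\lambda b.\, h\, a\, b)\big)
\qquad
E'[E[\ell]] = G\big(\lambda b.\, F(\lambda a.\, h\, a\, b)\big)
\]
and these are equal by Lemma~\ref{lem:interchange}.
\end{proof}

This settles the case of disjoint cores, which is the only one to arise between
different roots at rank zero.

\begin{lemma}
\label{lem:disjoint}
Realisations with disjoint cores are equal.
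\end{lemma}

\begin{proof}
Let $r$ and $r'$ have roots $p$ and $q$, and cores $C$ and $C'$. Every core with
two elements contains $m$, so we may assume that $C = \{p\}$. Let $L'$ be the
component of $\Sys \setminus C'$ that contains $p$. The set $\Sys \setminus L'$
contains $q$, omits $p$, and is connected by Lemma~\ref{lem:complement}. It
therefore lies in a single component $L$ of $\Sys \setminus C$. Now apply
Lemma~\ref{lem:frames}.
\end{proof}

\subsection{Overlapping cores}

Two different roots may both need the splitting member. We show that it can then
be moved outside both.

\begin{lemma}
\label{lem:overlap}
Let $r$ and $r'$ be realisations with different roots, whose cores both contain
$m$. Then each is equal to a realisation with root $m$.
\end{lemma}

\begin{proof}
Let the roots be $p$ and $q$, and the cores $C$ and $C'$. By symmetry it suffices
to treat $r'$, assuming that $q \neq m$. Thus $C' = \{q, m\}$, the root $q$ is not
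simple, and $C$ is $\{m\}$ or $\{p, m\}$.

Let $m$ be ``$\lett{\vec z}{n}$''. Call a component of $\Sys \setminus C$ or of
$\Sys \setminus C'$ \emph{inner} if it uses a variable bound inside $n$. An inner
component is confined to a place inside $n$, so it uses none of the variables
$\vec z$. Let $L$ be the component of $\Sys \setminus C$ that contains $q$. We
shall twice use the following observation.
\begin{quote}
($*$) If a component $J$ of $\Sys \setminus C'$ uses a variable bound by $q$ and
does not contain $p$, then $J \subseteq L$.
\end{quote}
Indeed, $J \cup \{q\}$ is then connected and disjoint from $C$.

\paragraph{The component $L$ is not inner.}
Suppose that it is. We show that $q$ is simple, a contradiction. As the root of
$r'$, the member $q$ can use no variable bound by another member, other than
$\vec z$. It does not use $\vec z$, since $q \in L$.

A component of $\Sys \setminus \{q\}$ that omits $m$ is a component of
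$\Sys \setminus C'$, and so is confined to a place of $q\, \star$. The remaining
component $M$ consists of $m$ and the components of $\Sys \setminus C'$ adjacent to
$m$. Let $\pi$ be the place of $q$ at which $m$ is written in $r'$. The variables
of $q$ that are used by $m$, or by an inner component, are in scope at $\pi$.

Any other component $J$ adjacent to $m$ uses one of the variables $\vec z$, and so
is not contained in $L$. If $J$ also uses a variable of $q$, then it contains $p$,
by~($*$). There is thus at most one such $J$. If there is none, $M$ is confined to
$\pi$. If there is one, it is confined to a place in the scope of $\vec z$. That
place lies within $\pi$, so $M$ is confined to it. In either case $q$ is simple.

\paragraph{No inner component of $\Sys \setminus C'$ uses a variable of $q$.}
First, no inner component of $\Sys \setminus C'$ contains $p$. This is trivial if
$p = m$. Otherwise it is the previous step, with $r$ and $r'$ exchanged. So an
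inner component that used a variable of $q$ would lie in $L$, by~($*$), and $L$
would be inner.

\paragraph{The member $m$ slides to the front.}
Regard $r'$ as a realisation of $(q\, \star, \Sys \setminus \{q\})$, in which it is
led by $m$. By separability, no component of $\Sys \setminus C'$ binds a variable
used in $n$. So, in this system, $\In(m)$ is the union of the inner components. By
Lemma~\ref{lem:lead}(1), we may assume that these are the contents of $m$.

The contents of $m$ use no variable of $q$, by the previous step. Nor does $m$
itself, since $t_C$ uses no variable bound in $\Sys \setminus C$. We may therefore
slide $m$, with its contents, to the front of the term. The result is a
realisation with root $m$.
\end{proof}

\begin{proposition}
\label{prop:connected}
Under \textup{(IH)}, the system $(\star, \Sys)$ is coherent whenever $\Sys$ is
connected.
\end{proposition}

\begin{proof}
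Realisations with the same root are equal. If two realisations have different
roots, then their cores are disjoint or both contain $m$. The first case is
Lemma~\ref{lem:disjoint}. In the second, Lemma~\ref{lem:overlap} replaces them by
realisations with the same root.
\end{proof}

\section{Coherence}
\label{sec:coherence}

It remains to pass from connected systems to arbitrary ones.

\begin{theorem}
\label{thm:systems}
Suppose that the triple-dual diagram commutes in $\V$. Then every system with at
most one splitting member is coherent.
\end{theorem}

\begin{proof}
We argue by induction on the number of members, the empty case being trivial. Let
$r_1$ and $r_2$ realise $(t, \Sys)$. If a splitting member has host $t$ in both,
then it leads both, and they are equal by Lemma~\ref{lem:lead}.

Otherwise the system is separable, by Lemma~\ref{lem:separable}. For each
component $K$ of $\Sys$, choose a place to which it is confined, and fix an order
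on the components. For $i = 1, 2$, let $r_i^\circ$ be the realisation obtained by
writing the lists $r_i|K$ at the chosen places, in this order. By
Lemma~\ref{lem:restrict}(2), a member that leads $r_i$ also leads $r_i^\circ$.
Hence $r_i = r_i^\circ$, by Lemma~\ref{lem:lead}.

For each component $K$, the terms $(r_1|K)\, \star$ and $(r_2|K)\, \star$ are equal:
by the induction hypothesis if $K \neq \Sys$, and by
Proposition~\ref{prop:connected} if $K = \Sys$. It follows from \eqref{eq:list}
that $r_1^\circ = r_2^\circ$.
\end{proof}

\begin{theorem}[Triple-dual coherence]
\label{thm:main}
For a symmetric monoidal closed category $\V$, the following are equivalent.
\begin{enumerate}
\item The triple-dual diagram commutes at every object of $\V$.
\item Every diagram of rank at most one commutes in $\V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The triple-dual diagram has rank zero, so (2) implies (1). The converse follows
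from Proposition~\ref{prop:system} and Theorem~\ref{thm:systems}.
\end{proof}

The rank condition holds automatically in several natural fragments of the
language.

\begin{corollary}
If the triple-dual diagram commutes in $\V$, then so does every diagram whose
shapes satisfy one of the following conditions.
\begin{enumerate}
\item They are built from variables, $I$ and $\lolli$.
\item They are built from variables, $I$, $\otimes$ and duals.
\item They contain at most one internal hom whose codomain is a tensor product.
\end{enumerate}
\end{corollary}

\begin{corollary}
Two canonical maps $S \to T$, where $S \to T$ has rank at most one, are equal in
every category satisfying the triple-dual equation if and only if they have the
same graph. In particular, this equality is decidable.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, finite-dimensional vector
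spaces satisfy the triple-dual equation. There a canonical map is the contraction
of indices prescribed by its graph, and different graphs give different
contractions when every variable has dimension two.
\end{proof}

\begin{remark}
\label{rem:two}
The bound on the rank is needed for our argument. In the context
\[
\varphi : (X \lolli Y)^*, \quad \psi : (X' \lolli Y')^*, \quad
f : X^{**} \lolli Z \otimes Y', \quad g : X'^{**} \lolli Z^* \otimes Y
\]
the following terms of type $I$ have the same graph, and form a diagram of rank
two.
\begin{align*}
&\varphi\big(\lambda x.\, \lett{(u, y')}{f(\lambda k.\, k\, x)}
  \lett{(v, y)}{g(\lambda k'.\, \psi(\lambda x'.\, k'\, x';\, y'))} v\, u;\, y\big) \\
&\psi\big(\lambda x'.\, \lett{(v, y)}{g(\lambda k'.\, k'\, x')}
  \lett{(u, y')}{f(\lambda k.\, \varphi(\lambda x.\, k\, x;\, y))} v\, u;\, y'\big)
\end{align*}
In each term, the root hosts both splitting members, and neither of them can be
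slid to the front. Thus Lemma~\ref{lem:overlap} has no analogue here, and
Theorem~\ref{thm:main} makes no assertion about this diagram.
\end{remark}

\end{document}
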